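\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Log Minimal Model Program for Kontsevich Spaces\\ beyond Twisted Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\du}{\mathsf u}
\newcommand{\dpp}{\mathsf p}
\newcommand{\dq}{\mathsf q}
\newcommand{\db}{\mathsf b}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}
\maketitle

\begin{abstract}
We study the flips of the Kontsevich space $\MM_{0,0}(\PP^r,d)$ over the Chow variety. For $d=4$ and $r\ge4$ we find all of them: there are exactly twelve small $\QQ$-factorial modifications over the Chow variety, and they are described by the invariant theory of plane conics. For every $d\ge8$ and $r\ge2$ we give an explicit divisor whose flip does not exist, and an open cone of big divisors whose section rings are not finitely generated. Hence $\MM_{0,0}(\PP^d,d)$ is not a Mori dream space for $d\ge8$, which answers a question of Chen and Coskun in the negative.
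\end{abstract}

\tableofcontents

\section{Introduction}
The log minimal model program for a moduli space attaches to each effective divisor $K$ the model $\Proj\big(\bigoplus_{m\ge0}H^0(mK)\big)$, and asks what this model parameterizes. Chen \cite{C} completed the program for $\MM_{0,0}(\PP^3,3)$. The central step of his theorem is a flip over the Chow variety, which produces the main component of the Hilbert scheme. As a consequence, $\MM_{0,0}(\PP^3,3)$ is a Mori dream space.

Less is known in higher degree. Chen and Coskun \cite{CC} identified several contractions of $\MM_{0,0}(\PP^r,d)$, constructed the flip for $d=3$ and all $r\geq 2$, and bounded the moving cone for $d=4$. They asked whether $\MM_{0,0}(\PP^d,d)$ is always a Mori dream space \cite[Question 3.21]{CC}. Massarenti \cite{M} recently proved that $\MM_{0,0}(\PP^r,4)$ is of Fano type. So all the models exist in degree four, but this does not say what they are. In the other direction, $\MM_{0,n}$ is not a Mori dream space for large $n$ by Castravet and Tevelev \cite{CT}, and for all $n\ge7$ by Braun \cite{Br}. Those results concern ordered points, and do not directly apply to spaces of unpointed maps.

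Here we carry out the program over the Chow variety in degree four, and prove that it cannot be carried out in any degree $d\ge8$. We first fix the notation for divisors. Put $X=\MM_{0,0}(\PP^r,d)$ with $r\ge2$. Let $H$ be the class of maps meeting a linear space of codimension two, and let $\Delta_k=\Delta_{k,d-k}$, $1\le k\le d/2$, be the boundary divisors. These form a basis of $\mathrm{Pic}(X)\otimes\QQ$, cf. \cite{P}. The class $H$ defines a birational morphism $f:X\to\mathcal C$ onto the normalization of the Chow variety of rational curves \cite[Thm 1.4]{CC}. The \emph{flip of $f$ associated to $D$} is
$$\overline M_f(D)=\Proj_{\mathcal C}\Big(\bigoplus_{m\ge0}f_*\OO(mD)\Big),$$
provided that this algebra is finitely generated. It is then the model of $H+\alpha D$ for small $\alpha>0$.

One more space is needed to describe the models in degree four. Let $A=\CC^3$, and let $S=\mathrm{Sym}^2A^*$ be the space of conics. Inside $S\times(\wedge^2S)^2\times\wedge^3S\times A^{r-1}$, let $W$ be the closure of the set of points
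$$(u,p_1,p_2,q,b)=(Q_0,\ Q_0\wedge Q_1,\ Q_0\wedge Q_2,\ Q_0\wedge Q_1\wedge Q_2,\ b_2,\dots,b_r).$$
Thus a point of $W$ consists of a conic, pencils containing it, a net containing them, and $r-1$ vectors, where some of these may be zero. We give the coordinates of $u,q,p_i,b_j$ the degrees
$$\du=\tfrac13\Delta_2,\qquad \dq=\tfrac14\Delta_1,\qquad \dpp=\tfrac12(\du+\dq),\qquad \db=-\dpp .$$
This grading defines an action of $\mathbb G_m^2$ on $W$, commuting with $\mathrm{SL}(A)$.

Our main result is the following.

\begin{theorem}\label{main}
\ \\
(i). Let $d=4$, $r\ge4$ and $D=a_1\Delta_1+a_2\Delta_2$. Over the open set of cycles that miss a given linear space of codimension two, $\overline M_f(D)$ is isomorphic to $\mathbb A^{2r-2}\times W/\!\!/_{D}\,(\mathrm{SL}_3\times\mathbb G_m^2)$; \\
(ii). For $d=4$ and $r\ge4$, $X$ has exactly twelve small $\QQ$-factorial modifications that are projective over $\mathcal C$, counting $X$ itself. They are the models $\overline M_f(D)$ for the chambers cut out in the $(a_1,a_2)$-plane by the rays
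\begin{gather*}
(1,0),\ (9,4),\ (5,4),\ (3,4),\ (1,4),\ (0,1),\\
(-1,0),\ (-3,-4),\ (-1,-2),\ (-1,-4),\ (1,-4),\ (3,-4);
\end{gather*}
(iii). Let $d\ge8$, $r\ge2$ and
$$D_0=(d+5)\Delta_1+(6d-28)\Delta_4+d^2\sum_{k\ne1,4}\Delta_k .$$
Then the flip of $f$ associated to $D$ does not exist for $D=D_0$, nor for any rational class $D$ sufficiently close to $D_0$; \\
(iv). For $d\ge8$ and $r\ge2$, there is an open cone of big classes in $\mathrm{Pic}(X)\otimes\mathbb R$, containing $H+\alpha D_0$ for all small $\alpha>0$, in which no rational class has a finitely generated section ring.
\end{theorem}

Parts (iii) and (iv) come from the fiber of $f$ over a triple line with $d-3$ lines attached. We show that an open subset of this fiber has a non-Noetherian ring of regular functions. Such rings go back to Rees \cite{R}. The reason here is a first order obstruction to blowing down a divisor, of the kind found in the work of Fujiki \cite{F} and in Keel's example in characteristic zero \cite{K}. Part (i) is based on the description of quadruple covers by pairs of conics, due to Casnati and Ekedahl \cite{CE}.

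Section 2 treats the fiber just mentioned. Section 3 contains the proof of Theorem \ref{main}, and Section 4 gives consequences and the cases left open. We work over $\CC$. Divisors have rational coefficients, their classes are computed on the moduli stacks, and multiples $mD$ are taken sufficiently divisible.

\section{Regular Functions on a Space of Triple Covers}
Fix $n\ge5$, a line $L$ with coordinate $t$, and very general points $t_1,\dots,t_n\in\CC\subset L$. Let $Y\subset\MM_{0,n}(L,3)$ be the locus where the $i$th mark maps to $t_i$ for every $i$. By generic smoothness, $Y$ is a smooth stack of dimension four with normal crossing boundary.

Since the $t_i$ are distinct, a connected contracted subcurve carries at most one mark. Hence every node separates the curve into a side of degree one and a side of degree two. For $J\subset[n]=\{1,\dots,n\}$, let $E_J$ be the boundary divisor for which the side of degree two carries the marks $J$. Put $\delta_j=\sum_{|J|=j}E_J$. The degree one sides of two nodes are either disjoint or nested. If they are nested, they differ by a contracted subcurve with one mark. So for $J\ne J'$,
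\begin{equation}\label{meet}
E_J\cap E_{J'}\ne\emptyset\ \Longrightarrow\ J\cup J'=[n]\ \text{ or }\ |J\,\triangle\, J'|=1.
\end{equation}

We will use explicit coordinates. Let $\PP^7$ be the space of pairs $(G_0,G_1)$ of binary cubics, and set
$$\mathcal P=\{(G_0,G_1;x_1,\dots,x_n)\in\PP^7\times(\PP^1)^n\ |\ G_0(x_i)=t_iG_1(x_i)\text{ for all }i\}.$$
The interior $Y^\circ$ of $Y$ is the quotient by $\mathrm{PGL}_2$ of the affine open set $\Res(G_0,G_1)\ne0$. So its coarse space is affine. It is also irreducible. Indeed, $\mathcal P\to\PP^7$ is generically a fiber product of $n$ triple covers with monodromy $S_3$, simply branched along distinct irreducible hypersurfaces, so its monodromy is $S_3^n$.

Lift the $x_i$ to vectors in $\CC^2$ and define
$$[ij]=\det(x_i,x_j),\qquad w_i=G_1(x_i),\qquad \beta_i=\mathrm{disc}\,\frac{G_0-t_iG_1}{\det(\,\cdot\,,x_i)} .$$
Let $\omega_i$ be the value of the form $\det(x,dx)$ at $x_i$. It has degree two in $x_i$ and takes values in the cotangent line $\psi_i$. A monomial in $\Res,[ij],w_i,\beta_i$ of degree zero in $(G_0,G_1)$ and in each $x_i$ is a rational function on $Y$. Allowing factors $\omega_i$ gives rational sections of products of the $\psi_i$. Only the factors $\beta_i$ have zeros on $Y^\circ$.

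Take an arc transverse to $E_J$ at a general point, and blow down the degree one component of the central fiber. Then $G_0,G_1$ generate the maximal ideal of the resulting point. The sections $x_i$, $i\notin J$, and the curve $G_1=0$ pass through this point in distinct directions. Therefore the order of a monomial along $E_J$ is computed from
\begin{equation}\label{orders}
\ord\Res=1,\quad \ord\beta_i=0,\quad \ord w_i=\ord\omega_i=\epsilon_i,\quad \ord\,[ij]=\epsilon_i\epsilon_j,
\end{equation}
where $\epsilon_i=1$ for $i\notin J$ and $\epsilon_i=0$ for $i\in J$. Apply this to the sections $\omega_i^9\Res/w_i^6$ and $\omega_i\omega_j/[ij]^2$, and sum over the indices. For $\psi=\sum\psi_i$ we get
\begin{equation}\label{psi}
9\psi\sim\sum_j(4n-3j)\delta_j,\qquad (n-1)\psi\sim\sum_jj(n-j)\delta_j .
\end{equation}
In particular there is a rational function $\theta$ with
\begin{equation}\label{theta}
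\divi\theta=\sum_j\big((n-1)(4n-3j)-9j(n-j)\big)\delta_j .
\end{equation}
The coefficients for $j=0,1,2$ are $4n(n-1)$, $4(n-1)(n-3)$ and $4n^2-28n+42$. They are positive because $n\ge5$.

Now set
$$Z=\delta_0\cup\delta_1,\qquad U'=Y\setminus(\delta_3\cup\dots\cup\delta_{n-1}),\qquad U=U'\setminus\delta_n .$$

\begin{theorem}\label{fun}
\ \\
(i). Every regular function on $U\setminus Z$ extends to $U$; \\
(ii). Every regular function on $U$ is constant on $E_\emptyset\cap U$; \\
(iii). The ring $\OO(U)$ is not Noetherian.
\end{theorem}

\begin{proof}
Fix a general double cover $g=g_0/g_1:\PP^1\to L$. We use two kinds of test curves, both parameterized by a point $x_0\in\PP^1$. \\
\indent $B$: attach to the double cover, at $x_0$, a copy of $L$ carrying all the marks. \\
\indent $B_{i,a}$: do the same, but place the $i$th mark at a fixed point $a\in g^{-1}(t_i)$ of the double cover.

These are complete curves in $U$, and as $g$ varies they sweep out dense subsets of $E_\emptyset$ and $E_{\{i\}}$. The node of $B$ traces out the diagonal of $\PP^1\times\PP^1$ and the graph of $g$, with self-intersections $2$ and $4$. The graph is blown up $2n$ times. For $B_{i,a}$ the diagonal is blown up once and the graph $2n-2$ times. Hence
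\begin{gather*}
E_\emptyset\cdot B=6-2n,\qquad E_{\{i\}}\cdot B=2,\\
E_\emptyset\cdot B_{i,a}=1,\qquad E_{\{i\}}\cdot B_{i,a}=7-2n,\qquad E_{\{j\}}\cdot B_{i,a}=0\quad(j\ne i).
\end{gather*}

For (i), let $\varphi\ne0$ be regular on $U\setminus Z$, with orders $e_0$ and $e_i$ along $E_\emptyset$ and $E_{\{i\}}$. The rest of $\divi\varphi$ is effective on $U$, so it meets general test curves nonnegatively. This gives
$$\sum_{i=1}^n e_i\le(n-3)e_0,\qquad e_0\le(2n-7)e_i .$$
Thus $ne_0\le(2n-7)(n-3)e_0$. Since $(2n-7)(n-3)>n$, we get $e_0\ge0$, and then $e_i\ge0$.

\medskip
For (ii), consider the line
$$\ell=\{(\det(\,\cdot\,,x_0)g_0,\ \det(\,\cdot\,,x_0)g_1)\ |\ x_0\in\PP^1\}\subset\PP^7 .$$
Setting all $x_j=x_0$ lifts $\ell$ to a curve $\tilde B\subset\mathcal P$. Setting $x_i=a$ and $x_j=x_0$ for $j\ne i$ gives another lift $\tilde B_{i,a}$. At a point of $\ell$, at most one of the cubics $G_0-t_iG_1$ has a multiple root. So $\mathcal P$ is smooth along these curves.

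The divisorial components of $\Res=0$ in $\mathcal P$ are indexed by the set $J$ of those $i$ for which $x_i$ differs from the common root of $G_0,G_1$. Such a component dominates $E_J$. If it meets one of the lifted curves, then $|J|\le2$, because $g(x_0)$ equals at most one $t_j$. Hence any $\varphi\in\OO(U)$ pulls back to a function that is regular near the lifted curves. It is constant on each of them.

Now use the exact sequence
$$0\longrightarrow\Omega_{\PP^7}|_\ell\longrightarrow\Omega_{\mathcal P}|_{\tilde B}\longrightarrow\Omega_{\mathcal P/\PP^7}|_{\tilde B}\longrightarrow0 .$$
Along $\tilde B$, the derivative of $G_0-t_iG_1$ at $x_i$ is $(g_0-t_ig_1)(x_0)$ up to a unit, and this has simple zeros. So the last sheaf is a sum of $2n$ skyscrapers of length one, at the points $x_0=a\in g^{-1}(t_i)$. The map to such a skyscraper evaluates a form on $\partial/\partial x_i$. This vector is the difference of the tangent vectors of $\tilde B$ and $\tilde B_{i,a}$, so $d\varphi$ vanishes on it. Therefore
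$$d\varphi|_{\tilde B}\in H^0(\ell,\Omega_{\PP^7}|_\ell)=0 .$$
The curves $\tilde B$ sweep out a dense subset of the component lying over $E_\emptyset$. So $\varphi$ is constant on $E_\emptyset\cap U$.

\medskip
For (iii), we first construct functions that cut out $Z$. For $i\in[n]$ and a four element set $K\subset[n]\setminus\{i\}$, put
$$\varphi_{i,K}=\beta_i^3\,w_i^2\prod_{\{j,k\}\subset K}[jk]^2\Big/\prod_{j\in K}w_j^2 .$$
This has degree zero in all variables, since $\beta_i$ has degree $2$ in $(G_0,G_1)$ and $-2$ in $x_i$. By (\ref{orders}), its order along $E_J$ is $2\epsilon_i+\kappa(\kappa-3)$, where $\kappa=|K\setminus J|$. The relevant values are as follows.
\begin{center}
\begin{tabular}{l|l}
$J$ & order of $\varphi_{i,K}$ along $E_J$\\ \hline
$\emptyset$ & $6$\\
$\{j\}$ & at least $2$, with equality if $j\in K$\\
$\{j,k\}$ & at least $0$, with equality if $j,k\in K\cup\{i\}$\\
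$[n]\setminus\{j\}$ & at least $-2$, with equality if $j\in K$\\
$[n]$ & $0$
\end{tabular}
\end{center}
In particular $\varphi_{i,K}$ is regular on $U'$. Its zeros in $Y^\circ$ are maps that are not \'etale over $t_i$, and this is a closed condition on $Y$.

Let $z\in Z$. The map $z$ is \'etale away from the image of the node and two further branch points. So it is \'etale over at least $n-3\ge2$ of the $t_i$. By (\ref{meet}), there are $j,k$ such that every boundary divisor through $z$ occurs in the table. Choose $i\ne j$ such that $z$ is \'etale over $t_i$, and choose $K\ni j$ with $k\in K\cup\{i\}$. We conclude that near $z$,
\begin{equation}\label{ideal}
\divi\varphi_{i,K}\ \ge\ 6\delta_0+2\delta_1-2\delta_{n-1}
\end{equation}
for all $(i,K)$, with equality for at least one of them.

Blow up $\delta_1\cap\delta_{n-1}$, which is disjoint from $\delta_0$, and let $\tilde Z$ be the strict transform of $Z$. It is connected, and it misses the strict transform of $\delta_{n-1}$. The exceptional divisor has coefficient zero in the pullback of the right side of (\ref{ideal}). So in a neighborhood of $\tilde Z$, all the $\varphi_{i,K}$ are regular and their common zero set is exactly $\tilde Z$.

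Let $\Gamma$ be a projective resolution of the coarse space of this blowup, such that $(1:\varphi_{i,K})$ defines a morphism $\Gamma\to\PP^N$. We can take $\Gamma\to Y$ to be an isomorphism over the smooth locus of the coarse space of $U'$. Let $\Gamma_0$ be the preimage of $\mathbb A^N$. It contains the preimage of $U'$. Let $\Phi:\Gamma_0\to T$ be the Stein factorization, so that $T$ is affine. By the previous paragraph, the preimage of $\tilde Z$ is a whole fiber $\Phi^{-1}(o)$.

Let $M$ be a positive Cartier multiple of $\delta_{n-1}+\delta_n$. Each component of $Z$ maps to $\MM_{0,0}(L,2)$, by keeping the side of degree two and forgetting its special points. The coarse space of $\MM_{0,0}(L,2)$ is $\PP^2$. Its boundary pulls back to the sum of the loci where a further node cuts off a piece of degree one from that side. On $E_\emptyset$ this piece has no marks, and on $E_{\{j\}}$ it has at most the mark $j$. So the pullback is the restriction of $\delta_{n-1}+\delta_n$. Hence $M$ is nef on $Z$, and its pullback is nef on $\Phi^{-1}(o)$.

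Fix a very ample divisor $A_\Gamma$ on $\Gamma$. For each $m\ge0$, the divisor $A_\Gamma+mM$ is ample on $\Phi^{-1}(o)$, so it is relatively ample over a neighborhood of $o$. Over this neighborhood, relative Kodaira vanishing gives
$$R^k\Phi_*\OO\big(K_\Gamma+(5-k)A_\Gamma+mM\big)=0\qquad(k\ge1).$$
By Castelnuovo--Mumford regularity, $K_\Gamma+5A_\Gamma+mM$ is generated along $\Phi^{-1}(o)$ by its sections over $\Gamma_0$.

Let $x\in E_\emptyset\cap\delta_n$ be a general chain of three copies of $L$, with all the marks on one end. This is a point of $U'$ without automorphisms, where $E_\emptyset$ and $\delta_n$ meet transversally. Let $R$ be the pushforward to $Y$ of a fixed divisor in the class $K_\Gamma+5A_\Gamma$. We have found rational functions $s_m$, for $m\ge0$, with
$$\divi s_m+R+mM\ge0\ \text{ on }U',\qquad\text{with equality near }x .$$
There is a function $\tau\ne0$ with $\divi\tau\ge R$ on $U$. Indeed, one exists on the affine set $Y^\circ$, and by (\ref{theta}) we can multiply it by a high power of $\theta$.

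Since $M$ misses $U$, all the $\tau s_m$ lie in $\OO(U)$. They have the same order $e$ along $E_\emptyset$. The restrictions $(s_m/s_0)|_{E_\emptyset}$ have distinct orders along $E_\emptyset\cap\delta_n$ near $x$, so they are linearly independent over $\CC$. Suppose the ideal $\{\varphi\in\OO(U)\ |\ \ord_{E_\emptyset}\varphi\ge e\}$ had finitely many generators $h_l$. By (ii), every $(s_m/s_0)|_{E_\emptyset}$ would be a combination of the $(h_l/\tau s_0)|_{E_\emptyset}$ with constant coefficients. This is a contradiction.
\end{proof}

\section{Models of $\MM_{0,0}(\PP^r,d)$ over the Chow Variety}
We now prove the four parts of Theorem \ref{main} in order. Let $X_0,\dots,X_r$ be coordinates on $\PP^r$. Let $V\subset\mathcal C$ be the affine open set of cycles missing $X_0=X_1=0$. Its preimage $X_V$ is the nonvanishing locus of a section $h$ of $H$.

\begin{proof}
For (i), a point of $X_V$ is a stable map $(X_0:X_1):C\to\PP^1$ of degree four, together with $r-1$ sections of $\OO_C(1)$. To compute sections of line bundles we may discard loci of codimension two. So assume that $C$ has at most one node.

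Then $\omega_C(1)$ is globally generated with three sections. It has bidegree $(0,2)$ on $\Delta_1$ and $(1,1)$ on $\Delta_2$. After choosing a basis, it embeds $C$ in $\PP A\times\PP^1$ as
\begin{equation}\label{ce}
Q_0=X_1Q_1-X_0Q_2=0,\qquad 0\ne Q_0\in S,\quad Q_1,Q_2\in S/\langle Q_0\rangle .
\end{equation}
Here $Q_0$ and $(Q_1,Q_2)$ are each unique up to a scalar, and the construction works in families, cf. \cite{CE}. Conversely, (\ref{ce}) is a stable map with at most one node if $Q_0$ is smooth and the three conics have at most a simple common point. The same holds if $Q_0$ has rank two and there is no common point. The other triples form a set of codimension two.

The divisor $\Delta_2$ is cut out by $\det Q_0$. The divisor $\Delta_1$ is cut out by the resultant of the three conics, which has degree four in $q$. This accounts for the degrees $\du,\dq,\dpp$.

The trace splits $H^0(\OO_C(1))$ as $\langle X_0,X_1\rangle\oplus E$. The Koszul complex of $X_0,X_1$ gives $E\cong H^1(\OO_C(-1))=H^0(\omega_C(1))^*$. The residue map for (\ref{ce}) identifies $A^*$ with $H^0(\omega_C(1))$, and it is homogeneous of degree $-1$ in each equation. So an element of $E$ is a vector $b\in A$ of degree $-\dpp$.

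It remains to compute the functions on the space of triples (\ref{ce}). They are the invariants in $\CC[S^3]$ of the group $Q_i\mapsto Q_i+c_iQ_0$, $i=1,2$. This group is the unipotent radical of a parabolic subgroup of $\mathrm{GL}_3$. So in each summand of the Cauchy decomposition of $\CC[S^3]$, the invariants form an irreducible $\mathrm{GL}(S)\times\mathrm{GL}_2$-module. Its highest weight vector is a monomial in coordinates of $u,p_1,q$. Hence the invariants are generated by the coordinates of $u,p_1,p_2,q$. We obtain
$$H^0(X_V,mD)=\CC[\mathbb A^{2r-2}]\otimes\CC[W]^{\mathrm{SL}_3}_{mD},$$
compatibly with multiplication. This proves (i).

\medskip
For (ii), note that $f$ is small and that the translates of $V$ cover $\mathcal C$. When the Cox ring is finitely generated, the ample cones of the small $\QQ$-factorial modifications are the GIT chambers inside the moving cone, for the grading torus acting on its spectrum. See \cite{HK}, and \cite{O} for the relative version. So we have to find the walls for $\mathbb G_m^2$ acting on $W/\!\!/\mathrm{SL}_3$. A ray $\tau$ is a wall exactly when some $\tau$-semistable point is fixed by a one-parameter subgroup.

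Lift such a point to a point $w$ of a closed $\mathrm{SL}_3$-orbit. The condition becomes the following: \\
\indent (a) some invariant with degree in $\tau$ is nonzero at $w$; \\
\indent (b) there are a one-parameter subgroup $\lambda$ of $\mathrm{SL}_3$ and a linear form $\nu\ne0$ with $\nu(\tau)=0$, such that every nonzero component of $w$ is an eigenvector of $\lambda$ whose weight is the value of $\nu$ on its degree.

On $W$, the tensors $p_1\wedge p_2$ and $u\otimes q$ are proportional as elements of the Schur module $\mathbb S_{2,1,1}(S)$, with a fixed nonzero ratio. So $p_1,p_2$ are independent if and only if $u$ and $q$ are both nonzero.

The table below gives a point $w$ for each of the twelve rays. We write $x,y,z$ for a basis of $A^*$ and $\partial_x,\partial_y,\partial_z$ for the dual basis. All components not shown are zero, and rescaling the $Q_i$ shows that these points lie in $W$. We abbreviate $P'=xy\wedge(y^2+xz)$ and $P''=xy\wedge(x+y)z$.
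\begin{center}
\begin{tabular}{c|c|l}
$(a_1,a_2)$ & $\tau$ & $w$\\ \hline
$(0,1)$ & $\du$ & a smooth conic\\
$(3,4)$ & $\dpp$ & a general pencil\\
$(1,0)$ & $\dq$ & a net without base points\\
$(-3,-4)$ & $\db$ & three independent vectors\\ \hline
$(1,4)$ & $\du+\dpp$ & $u=xy,\ p_1=xy\wedge z^2$\\
$(-1,0)$ & $\du+2\db$ & $u=x^2,\ b_2=\partial_x$\\
$(-1,-4)$ & $\dq+3\db$ & $q=x^2\wedge xy\wedge xz,\ b_2=\partial_x$\\
$(-1,-2)$ & $\dq+6\db$ & $q=x^2\wedge xy\wedge y^2,\ b_2=\partial_x,\ b_3=\partial_y$\\ \hline
$(9,4)$ & $\dq+\dpp$ & $q=P'\wedge z^2,\ p_1=P'$\\
$(3,-4)$ & $\dq+\db$ & $q=P'\wedge z^2,\ b_2=\partial_z$\\ \hline
$(5,4)$ & $\dq+3\dpp$ & $q=P''\wedge z^2,\ p_1=P''$\\
$(1,-4)$ & $2\dq+3\db$ & $q=P''\wedge z^2,\ b_2=\partial_z$
\end{tabular}
\end{center}
In the first block, (a) is clear and $\lambda$ is trivial. In the other blocks, form the tensor product of the components with the multiplicities given by $\tau$, using $b_2^3b_3^3$ for $6\db$. Condition (a) holds if this tensor is semistable. A vector fixed by a torus is semistable as soon as it is semistable for the centralizer of that torus \cite{Kem}.

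In the second block the tensor is fixed by the maximal torus. In the third it is fixed by $\lambda=(1,0,-1)$, and has weights of both signs for $(1,-2,1)$. In the fourth it is fixed by $\lambda=(1,1,-2)$. As a tensor for the remaining $\mathrm{SL}_2$, it is a power of $xy\otimes(x+y)$, which is semistable. Condition (b) is immediate in every case. So the twelve rays are walls.

Conversely, let $\tau$ be a wall other than $\du,\dpp,\dq,\db$. Then $\tau$ is spanned by $\du+c\dpp$ or by $\dq+c\dpp$, with $c\ne0$. By (a), we have $u\ne0$ in the first case and $q\ne0$ in the second. Moreover, some $p_i$ is nonzero if $c>0$, and some $b_j$ is nonzero if $c<0$. By (b), $c$ equals $-\nu(\du)/\nu(\dpp)$ or $-\nu(\dq)/\nu(\dpp)$, respectively, and $\lambda$ is nontrivial. Up to order and a nonzero rational factor, there are three possibilities for the weights of $\lambda$ on $x,y,z$: \\
\indent (I). $(1,1,-2)$, with weights $2,2,2,-1,-1,-4$ on $S$. \\
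\indent (II). $(1,0,-1)$, with weights $2,1,0,0,-1,-2$ on $S$. \\
\indent (III). The six weights on $S$ are distinct.

Consider (I) and (II). If $c>0$, then adding one conic to $u$, or to the pencil, has to reverse the sign of the total weight. The lists of weights leave only $\du+\dpp$, $\dq+3\dpp$ and $\dq+\dpp$. If $c<0$, then $\nu(\dpp)=-\nu(\db)$ is the weight of one of $x,y,z$. In (II) we may assume that it is $1$. The possibilities are:
\begin{center}
\begin{tabular}{c|c|c|c}
 & $\nu(\dpp)$ & $-c$ for $\du+c\dpp$ & $-c$ for $\dq+c\dpp$\\ \hline
(I) & $1$ & $2$ & $3,\ 6$\\
(I) & $-2$ & $1/2,\ 2$ & $3/2,\ 3$\\
(II) & $1$ & $1,\ 2$ & $1,\ 2,\ 3$
\end{tabular}
\end{center}
Three of these are not among our rays. Up to scalars, $w$ then has the following form.
\begin{itemize}
\item For $\du-\frac12\dpp$, after a change of $x,y$ we have $u=xz$, $p_i\in\langle xz\wedge yz\rangle$, $q=0$ and $b_j\in\langle\partial_z\rangle$.
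\item For $\du-\dpp$, we have $u=xy$, $p_i\in xy\wedge\langle y^2,xz\rangle$, $q\in\langle xy\wedge y^2\wedge xz\rangle$ and $b_j\in\langle\partial_x\rangle$.
\item For $\dq-2\dpp$, the net $q$ is $x^2\wedge y^2\wedge xz$ or $x^2\wedge xy\wedge yz$, and $p_i\in\langle x^2\wedge yz\rangle$, $u=0$, $b_j\in\langle\partial_x\rangle$.
\end{itemize}
Apply the subgroup $(1,-1,0)$ in the first case and $(0,1,-1)$ in the other two. The limit of $w$ exists and has $u=q=0$. This contradicts (a).

In (III), the spaces underlying $w$ are spanned by monomials, and $p_1,p_2$ are dependent. So only one of $u,q$ is nonzero, and we may assume $b_j\in\langle\partial_x\rangle$. Let $m_0$ span the conic, $m_0,m_1$ the pencil and $m_0,m_1,m_2$ the net, whenever these are present. By (a), some torus invariant monomial with degree in $\tau$ is nonzero at $w$. So $c=a-e$ for rational numbers $a,e\ge0$ such that
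$$m_0^{1+a}m_1^{a}\qquad\text{or}\qquad(m_0m_1)^{1+a}m_2,$$
respectively, equals $x^e$ times a power of $xyz$. If $a=0$, then $m_0=x^2$ or $m_0m_1m_2=x^4yz$, which gives $\du-2\dpp$ or $\dq-3\dpp$.

Suppose $a>0$. Let $\gamma(m)$ be the exponent of $y$ minus the exponent of $z$ in a monomial $m$. Then
$$(1+a)\gamma(m_0)=-a\gamma(m_1)\qquad\text{or}\qquad(1+a)\gamma(m_0m_1)=-\gamma(m_2).$$
If both sides vanish, we can replace $\lambda$ by a multiple of $(2,-1,-1)$ and return to (I). Otherwise, since $|\gamma(m_i)|\le2$, we get $a=1$. After possibly exchanging $y$ and $z$, we have either $(m_0,m_1)=(xy,z^2)$ and $e=0$, or $(m_0m_1,m_2)=(x^3y,z^2)$ and $e=4$. These give $\du+\dpp$ and $\dq-3\dpp$. So there are no further walls, and (ii) follows.

\medskip
For (iii), put $n=d-3$, $L=\{X_2=\dots=X_r=0\}$ and $t=X_0/X_1$. Let $Y$ be as in Section 2, and choose a general line $L_i$ through each $t_i$. Attaching the $L_i$ at the marks gives a morphism $Y\to X_V$.

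A stable map with image cycle $3L+\sum L_i$ comes from $Y$ exactly when none of its nodes maps to a point $L_i\cap L_j$. This is an open condition. Since $f$ has connected fibers, the image of $Y$ is a whole fiber $f^{-1}(y)$. Let $D=\sum c_k\Delta_k$, and set $c_{d-k}=c_k$. We claim that
\begin{equation}\label{restrict}
D|_Y=\sum_{j=0}^nc_{j+2}\,\delta_j-c_1\psi,
\end{equation}
and that
\begin{equation}\label{onto}
H^0(X_V,mD)\longrightarrow H^0(Y,mD|_Y)\quad\text{is surjective.}
\end{equation}

To prove this, we extend the inclusion $Y\subset\MM_{0,n}(L,3)$ to an \'etale neighborhood of $Y$ in $X$. Consider the divisor $X_1=0$ in the universal curve. Its image in $V\times\PP^r$ is finite over a neighborhood of $y$. After an \'etale base change $(V',y')\to(V,y)$, the image splits into disjoint pieces, one for each point over $y$. Write $X'=X\times_{\mathcal C}V'$. Each tail $L_i$ meets $X_1=0$ transversally. So after shrinking $V'$, the corresponding pieces give disjoint sections $z_1,\dots,z_n$ in the smooth locus of the universal curve over $X'$.

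Let $\sigma$ be the canonical section of $\OO(\sum z_i)$, and put $\mathcal L=\OO(1)(-\sum z_i)$. We have $X_1=\sigma G_1$, where $G_1$ is a section of $\mathcal L$ without zeros on the $z_i$. There are unique sections $G_0$ of $\mathcal L$ and $\eta$ of $\OO(\sum z_i)$ such that
$$X_0=\sigma G_0+\eta G_1,\qquad (G_0/G_1)(z_1)=t_1 .$$
Indeed, $H^1(\OO_C)=0$ on each fiber $C$, so locally on $X'$ we can choose $\eta$ equal to $X_0/G_1$ along the $z_i$. It is unique up to adding a multiple of $\sigma$, and the second condition fixes this multiple.

The sections $G_0,G_1$ have no common zero, because $X_0,X_1$ have none. They define a map of degree three to $L$, with marks $z_i$. Stabilizing it gives
$$\rho:X'\longrightarrow\MM_{0,n}(L,3).$$
Over $Y$, the function $G_0/G_1$ is constant on each tail, and it differs from $t$ by a constant on the triple cover. Our normalization makes this constant zero. So $\rho$ restricts to the inclusion of $Y$.

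After shrinking $V'$ again, every curve over $X'$ is a partial smoothing of a curve over $Y$. So stabilization contracts only the surviving tails. Let $T_i$ be the divisor where the $i$th tail survives. The $T_i$ are branches of $\Delta_1$. All other nodes are unaffected by stabilization, and a node of type $\delta_j$ cuts off degree $j+2$ from the original map. We also have the usual comparison $z_i^*\omega=\rho^*\psi_i+T_i$. By transversality $z_i^*\omega\cong z_i^*\OO(-1)$, and this bundle is trivialized by $X_0$. Therefore on $X'$
$$D\sim\rho^*\mathcal D,\qquad\mathcal D=\sum_jc_{j+2}\,\delta_j-c_1\psi,$$
where $\delta_j$ and $\psi$ now denote the corresponding classes on $\MM_{0,n}(L,3)$. This gives (\ref{restrict}).

Recall that $Y$ is a very general fiber of $\MM_{0,n}(L,3)\to L^n$. Apply generic base change to the countably many line bundles $m\mathcal D$. It shows that every section of $m\mathcal D|_Y$ extends to a neighborhood of $Y$. Pulling back by $\rho$, we extend it over a neighborhood of $y'$ in $V'$. By flat base change, this extension is a combination of elements of $H^0(X_V,mD)$ with coefficients in $\OO_{V',y'}$. The coefficients are constant on $Y$, and (\ref{onto}) follows.

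Now take $D=D_0$, so that $c_1=n+8$ and $c_4=6n-10$. Add the two relations (\ref{psi}) and substitute in (\ref{restrict}). We get
$$D_0|_Y\sim\sum_je_j\delta_j,\qquad e_j=c_{j+2}-4n-j(n-3-j).$$
Here $e_2=0$, $e_n=8$ and $e_{n-3}=2n-10$. The last number is positive unless $n-3=2$. For every other $j$ we have $c_{j+2}=(n+3)^2$, so $e_j>0$. Hence $D_0|_Y$ is represented by an effective divisor with support $\bigcup_{j\ne2}\delta_j$. The complement of this support is $U\setminus Z$. The same holds for every nearby boundary combination $D$, because we can restore $e_2=0$ by adding a small multiple of (\ref{theta}).

By (\ref{onto}), there is then a section $s\in H^0(X_V,mD)$ whose nonvanishing locus $X_{V,s}$ meets $Y$ in $U\setminus Z$. Any function on $U\setminus Z$ is a section of some $kmD|_Y$ divided by $s^k$. So (\ref{onto}) and Theorem \ref{fun} (i) give a surjection
\begin{equation}\label{quot}
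\OO(X_{V,s})\longrightarrow\OO(U\setminus Z)=\OO(U).
\end{equation}
The ring on the left is the degree zero part of $\big(\bigoplus_kH^0(X_V,kmD)\big)[1/s]$. By Theorem \ref{fun} (iii), this graded ring cannot be finitely generated. Adding a multiple of $H$ to $D$ changes nothing over $V$. This proves (iii).

\medskip
For (iv), choose a rational basis $D_1,\dots,D_l$ of the span of the boundary divisors, close to $D_0$, such that $D_0$ is a positive combination of them. Choose sections $s_a$ of $mD_a$ on $X_V$ as above. After multiplying by powers of $h$, they become sections of $m(D_a+NH)$ on $X$, for some $N$.

Consider the interior of the cone spanned by $H$ and the $D_a+NH$. It is an open cone of effective classes, hence of big classes, and it contains $H+\alpha D_0$ for small $\alpha>0$. A rational class $K$ in it has a multiple with a section $h^{k_0}\prod s_a^{k_a}$, where all the exponents are positive. The nonvanishing locus of this section lies in $X_{V,s_1}$ and meets $Y$ in $U\setminus Z$. By (\ref{quot}), its ring of functions surjects onto $\OO(U)$. So the section ring of $K$ is not finitely generated.
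\end{proof}

\begin{remark}
Eight of the rays in (ii) are the classes, modulo $H$, of divisors studied in \cite{CC}. In the notation of that paper, $\Delta_1,T,P,\Delta_2,TR,D_{deg},NI,TN$ give
$$(1,0),\ (3,4),\ (1,4),\ (0,1),\ (-1,0),\ (-3,-4),\ (-1,-2),\ (1,-4).$$
The nef cone of $X$ is spanned by $H,T,P$, cf. \cite{CHS}. So $X$ itself corresponds to the chamber between $(3,4)$ and $(1,4)$. For $r=4$, the divisor $D_{deg}$ of degenerate maps is cut out by $\det(b_2,b_3,b_4)$. Its degree $3\db=-\frac38\Delta_1-\frac12\Delta_2$ agrees with the known class.
\end{remark}

\begin{remark}
The argument for (iii) does not extend to $d=7$. For $n=4$ there are no functions $\varphi_{i,K}$, and the inequality $(2n-7)(n-3)>n$ fails.
\end{remark}

\section{$\MM_{0,0}(\PP^r,d)$ is not a Mori dream space for $d\ge8$}
On a Mori dream space every section ring is finitely generated \cite{HK}. Moreover, section rings do not change under pullback by a morphism forgetting marked points. So Theorem \ref{main} (iv) has the following consequence.

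\begin{corollary}
For $d\ge8$, $r\ge2$ and $m\ge0$, the space $\MM_{0,m}(\PP^r,d)$ is not a Mori dream space, and its Cox ring is not finitely generated. In particular this holds for $\MM_{0,0}(\PP^d,d)$.
\end{corollary}

\begin{remark}
The effective cone of $\MM_{0,0}(\PP^d,d)$ is simplicial in every degree, cf. \cite[Section 1]{CC}. So, in contrast to the case of $\MM_{0,7}$ in \cite{Br}, the failure cannot be seen from the shape of the effective cone.
\end{remark}

Two problems are not settled here. In degree four we have determined only the chambers adjacent to $H$, and not the decomposition of the whole effective cone. We have also not located the first degree in which the program fails. By \cite{C}, \cite{M} and the corollary, it lies between five and eight.

\medskip
{\bf Question:} For which of $d=5,6,7$ is $\MM_{0,0}(\PP^d,d)$ a Mori dream space?

\end{document}
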